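\documentclass[12pt]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amssymb}
\newtheorem{itheorem}{Theorem}
\renewcommand{\theitheorem}{\Alph{itheorem}}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\numberwithin{equation}{section}
\renewcommand{\labelenumi}{\textup{(\roman{enumi})}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\dloc}{\dim_{\mathrm{loc}}}

\begin{document}
\title[A Short Proof of the Multifractal Decomposition]{A Short Proof of the Multifractal Decomposition for Self-similar Measures with Exact Overlaps}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{28A78, 28A80}

\begin{abstract}
We give a short, self-contained proof of Rutar's decomposition theorem for self-similar measures in $\R$ with a finite transition graph. The theorem expresses the $L^q$-spectrum as the minimum of the spectra of the loop classes of the graph, and the multifractal spectrum as the maximum of their concave conjugates. The main step, the lower bound for the multifractal spectrum, is obtained from one random construction which treats every local dimension alike, including those at phase transitions and at the ends of the spectrum. The other main estimates follow from the convergence of one series.
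\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
Let $\mu$ be a compactly supported Borel probability measure on $\R$. Its \emph{local dimension} at $x\in\operatorname{supp}\mu$ is
\[
\dloc(\mu,x)=\lim_{r\to0}\frac{\log\mu(B(x,r))}{\log r},
\]
provided the limit exists. Write $E_\mu(\alpha)$ for the set of points with local dimension $\alpha$. The \emph{multifractal spectrum} is $f_\mu(\alpha)=\dim_HE_\mu(\alpha)$, where $\dim_H\emptyset=-\infty$. Its coarse counterpart is the \emph{$L^q$-spectrum}
\[
\tau_\mu(q)=\liminf_{t\to0}\frac{\log M_q(t)}{\log t},\qquad M_q(t)=\sup\sum_i\mu(B(x_i,t))^q,
\]
with the supremum over disjoint families of balls centred in the support. The \emph{multifractal formalism} predicts that $f_\mu=\tau_\mu^*$, where $\tau^*(\alpha)=\inf_{q\in\R}(\alpha q-\tau(q))$.

For self-similar measures, the prediction is correct under the open set condition \cite{CM,Pat}. Overlaps can destroy it: the set of local dimensions may have an isolated point \cite{HL}, and $f_\mu$ may consist of two non-trivial concave pieces \cite{Tes}.

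\subsection{Finite type conditions}
Feng \cite{F03} encoded equicontractive measures of finite type by products of non-negative matrices, and later showed that their restrictions to suitable intervals satisfy the formalism \cite{F09}. Feng and Lau \cite{FL} proved a result of this kind under the weak separation condition. To describe the unrestricted measure, one must account for all the strongly connected components, or \emph{loop classes}, of the graph which governs the matrix products. Hare, Hare and Shen \cite{HHS} attached an $L^q$-spectrum to each loop class, and gave conditions under which $\tau_\mu$ is their minimum. Rutar \cite{R} extended this to the \emph{finite neighbour condition} with respect to an iteration rule $\Phi$ (the $\Phi$-FNC), and determined $f_\mu$ as well.

\subsection{Main result and outline of the paper}
We give a new proof of the main theorem of \cite{R}. Its terms are defined in Sections~\ref{s:graph} and~\ref{s:loop}.

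\begin{itheorem}[Rutar]\label{t:main}
Let $\mu$ be a self-similar measure satisfying the $\Phi$-FNC, and let $\cL_1,\dots,\cL_m$ be the loop classes of its transition graph $\cG$.
\begin{enumerate}
\item If every loop class is irreducible and non-degenerate, then for all $\alpha\in\R$,
\[
f_\mu(\alpha)=\max\{\tau_{\cL_1}^*(\alpha),\dots,\tau_{\cL_m}^*(\alpha)\}.
\]
\item If $\cG$ is decomposable, then for all $q\in\R$ the limit defining $\tau_\mu(q)$ exists, and
\[
\tau_\mu(q)=\min\{\tau_{\cL_1}(q),\dots,\tau_{\cL_m}(q)\}.
\]
\end{enumerate}
\end{itheorem}

\subsubsection{The lower bound for the multifractal spectrum}
The proof in \cite{R}, which is the only one we know of, obtains $f_\mu\geq\tau_\cL^*$ in three stages. First, a symbolic multifractal formalism is deduced from a counting lemma at points of differentiability of $\tau_\cL$ and a version of a theorem of Feng \cite[Thm.~2.2]{F12}. Second, a Moran construction and a dimension formula from \cite{FLW} show that suitably regular paths have full dimension in each symbolic level set. Third, local and Hausdorff dimensions are transferred to the line.

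We replace these stages by one construction, given in Section~\ref{ss:lower}. Minimizing a finite sum over a long compact interval of values of $q$ gives a probability vector on the paths of size $2^{-n}$, with the right mean exponent and enough entropy. We draw one path for each $n$, independently, and join them. After $n$ steps the logarithmic scale has order $n^2$, so errors of order $n$ can be ignored. This absorbs the cost of the joins, their ambiguity, and the gaps between consecutive scales. The strong law of large numbers averages over different values of $n$, so no concentration is needed at any single scale. For this reason, differentiability of $\tau_\cL$ plays no role.

\subsubsection{The remaining bounds}
For $s<\tau_\cL(q)$, a certain series over the paths in $\cL$ converges (Lemma~\ref{l:series}). The upper bound for $f_\mu$ follows by a Borel--Cantelli argument, in place of the Vitali covering argument in \cite{R}. Part (ii) follows by multiplying the series of the different loop classes.

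\subsubsection{Ideas taken from earlier work}
The framework is that of \cite{R}. Lemmas~\ref{l:measure}, \ref{l:packing} and~\ref{l:limit} are versions of preliminary results there, which in turn build on \cite{F03,F09,HHS}. We prove them in full, the last two by essentially the known arguments. Joining paths by irreducibility comes from \cite{F09}, and inserting a fixed interior path to avoid endpoints is taken from \cite{R}. Lemma~\ref{l:subseq} is a form of an observation in \cite{HR,R}, and the splitting of paths in part (ii) goes back to \cite{HHS}. Concatenating measures defined on blocks is a well-established technique; see, for example, \cite{BQ,JJOP}. Our weights are Cram\'er's exponential tilts, and their choice is an instance of the duality explained in \cite{R23} for strongly separated measures.

\subsection{Notation}
Balls are closed, logarithms have base $2$, and $|J|$ is the length of an interval $J$. The pushforward of $\mu$ by $f$ is $f\mu$. We write $a\lesssim b$ if $a\leq Cb$ for a constant $C$, and $a\asymp b$ if $a\lesssim b\lesssim a$. Constants may depend on the system, on exponents such as $q$, and on paths which have been fixed.

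\section{Preliminaries}
\subsection{Self-similar measures}
Fix finitely many maps $S_i(x)=r_ix+a_i$ with $0<|r_i|<1$, and probabilities $p_i>0$. The \emph{self-similar measure} is the probability measure with $\mu=\sum_ip_i\,S_i\mu$. As in \cite{R}, we assume that $K=\operatorname{supp}\mu$ is not a singleton and has convex hull $[0,1]$. It is standard that $\mu$ then has no atoms, so $K$ has no isolated points.

For a word $\omega=i_1\cdots i_n$, put $S_\omega=S_{i_1}\circ\dots\circ S_{i_n}$ and $p_\omega=p_{i_1}\cdots p_{i_n}$. A \emph{section} is a finite set $\mathcal C$ of words containing exactly one prefix of every sufficiently long word. Iterating the definition of $\mu$ gives, for every section,
\begin{equation}\label{e:section}
\mu=\sum_{\omega\in\mathcal C}p_\omega\,S_\omega\mu.
\end{equation}

\subsection{Standard tools}
We use three textbook results.
\begin{itemize}
\item \emph{Fekete's lemma.} If $u_0>0$ and $g\colon(u_0,\infty)\to\R$ is subadditive with $|g(u)|\lesssim u$, then $g(u)/u$ has a finite limit as $u\to\infty$.
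\item \emph{Kolmogorov's strong law} \cite[Ch.~IV, \S3]{Shi}. If $X_n$ are independent, $0<b_n\uparrow\infty$ and $\sum_n\operatorname{Var}(X_n)/b_n^2<\infty$, then $\sum_{k\leq n}(X_k-\mathbb EX_k)=o(b_n)$ almost surely.
\item \emph{The mass distribution principle} \cite[\S4.1]{Fal}. If $\nu(E)>0$ and $\nu(I)\leq|I|^s$ for all sufficiently short intervals $I$, then $\dim_HE\geq s$.
\end{itemize}

\section{The transition graph}\label{s:graph}
\subsection{Edges, weights and matrices}
An \emph{iteration rule} $\Phi$ assigns a family of sections $(\mathcal C_f)_{f\in v}$ to each finite non-empty set $v$ of similarities of $\R$. (Two further conditions are imposed in \cite{R}; we will not use them.) Put
\[
\mathcal Y(v)=\{f\circ S_\omega:f\in v,\ \omega\in\mathcal C_f\}.
\]
The points $g(0)$ and $g(1)$, for $g\in\mathcal Y(v)$, cut $[0,1]$ into closed intervals. For each such interval $J$, let $\phi_J$ be the increasing similarity from $[0,1]$ onto $J$, and let
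\[
v_J=\{\phi_J^{-1}\circ g:g\in\mathcal Y(v),\ g(K)\cap J^\circ\neq\emptyset\}.
\]
If $v_J\neq\emptyset$, draw an edge $e$ from $v$ to $v_J$. It carries the map $\phi_e=\phi_J$, the weight $W(e)=|J|$, and the matrix
\[
T(e)_{f,g}=\sum_{\omega\in\mathcal C_f:\ f\circ S_\omega=\phi_e\circ g}p_\omega\qquad(f\in v,\ g\in v_J).
\]
By construction, $T(e)$ has no zero column.

The \emph{transition graph} $\cG$ consists of the vertices and edges reachable from the root $\{\mathrm{id}\}$. The \emph{$\Phi$-FNC} says that $\cG$ is finite, and we assume it from now on. We keep the convention of \cite[\S3]{R} that $W(e)<1$ for every edge, and put $w=\min_eW(e)$.

For a path $\eta=e_1\cdots e_n$, let $\phi_\eta$, $W(\eta)$ and $T(\eta)$ be the corresponding composition and products, in this order of the edges. Set
\[
\pi(\eta)=\phi_\eta([0,1]),\qquad N(\eta)=\sum_{f,g}T(\eta)_{f,g},
\]
with $W=N=1$ on empty paths. The matrices in \cite{R} differ from ours by positive diagonal matrices attached to the vertices. These cancel along a path except at its ends, so they change $N$ by a bounded factor and affect none of the definitions below.

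Since the column sums of each $T(e)$ are positive,
\begin{equation}\label{e:norm}
N(\eta\eta')\leq N(\eta)N(\eta')\qquad\text{and}\qquad N(e\eta)\asymp N(\eta).
\end{equation}
Thus a prefix of bounded length changes $N$ by a bounded factor, and $|\log N(\eta)|\lesssim n$ if $\eta$ has $n$ edges. We use these facts freely.

\subsection{Net intervals and their measures}
A path is \emph{rooted} if it starts at the root. If $\eta$ is rooted and has $n$ edges, then $\pi(\eta)$ is a \emph{net interval} of level $n$. Its length is $W(\eta)$, and $T(\eta)$ is a row vector with positive entries. If two paths have the same source and neither is a prefix of the other, their intervals have disjoint interiors.

\begin{lemma}\label{l:measure}
If $\eta$ is a rooted path ending at $v$ and $E\subseteq(0,1)$ is Borel, then
\begin{equation}\label{e:measure}
\mu(\phi_\eta(E))=\sum_{f\in v}T(\eta)_f\,f\mu(E).
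\end{equation}
Moreover, $\mu(\pi(\eta))\asymp N(\eta)$, every vertex has an outgoing edge, and the net intervals of each level cover $K$.
\end{lemma}
\begin{proof}
The identity is trivial for the empty path. If it holds for $\eta$, then by \eqref{e:section},
\[
\mu(\phi_{\eta e}(E))=\sum_{f\in v}T(\eta)_f\sum_{\omega\in\mathcal C_f}p_\omega\,(\phi_e^{-1}\circ f\circ S_\omega)\mu(E).
\]
A term vanishes unless $\phi_e^{-1}\circ f\circ S_\omega$ belongs to the target of $e$. Collecting equal maps gives the identity for $\eta e$.

Each of the finitely many maps $f$ which occur in a vertex has $f\mu((0,1))>0$, so $\mu(\pi(\eta))\asymp N(\eta)$. By \eqref{e:section} and \eqref{e:measure}, we have $v_J\neq\emptyset$ exactly when $\phi_\eta(J^\circ)$ meets $K$. Hence $v$ has an outgoing edge, and by induction the net intervals of each level cover all but finitely many points of $K$. Their union is closed and $K$ has no isolated points, so they cover $K$.
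\end{proof}

The criterion for $v_J\neq\emptyset$ in this proof also shows that our graph and net intervals are those of \cite[\S3]{R}.

For $0<t<1$, let $\cF(t)$ be the set of rooted paths $\eta$ with $W(\eta)\leq t<W(\eta^-)$, where $\eta^-$ is $\eta$ without its last edge. The corresponding net intervals cover $K$, have disjoint interiors, and have lengths in $(wt,t]$.

\begin{lemma}\label{l:packing}
There is $\delta>0$ such that $M_q(t)\lesssim\sum_{\eta\in\cF(t)}N(\eta)^q\lesssim M_q(\delta t)$ for each $q\in\R$.
\end{lemma}
\begin{proof}
A ball $B$ of radius $t$ centred in $K$ meets boundedly many intervals $\pi(\eta)$ with $\eta\in\cF(t)$, and contains at least one. Assign to $B$ the heaviest one it meets if $q\geq0$, and one it contains if $q<0$. Then $\mu(B)^q\lesssim N(\eta)^q$. Each $\eta$ is assigned to at most two balls of a disjoint family, which gives the first inequality.

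For each map $f$ occurring in a vertex, fix $y_f\in f(K)\cap(0,1)$. Choose $\delta>0$ so that $B(y_f,\delta/w)\subset(0,1)$ for all $f$. Given $\eta\in\cF(t)$, let $T(\eta)_f$ be the largest entry of $T(\eta)$. The ball $B_\eta=B(\phi_\eta(y_f),\delta t)$ lies in the interior of $\pi(\eta)$, so these balls are disjoint. By \eqref{e:measure}, its centre is in $K$ and
\[
N(\eta)\lesssim T(\eta)_f\,f\mu(B(y_f,\delta))\leq\mu(B_\eta)\lesssim N(\eta).
\]
This gives the second inequality.
\end{proof}

\section{Loop classes and their spectra}\label{s:loop}
\subsection{Irreducibility, decomposability and non-degeneracy}
A \emph{loop class} is a strongly connected component of $\cG$ which contains an edge. It is \emph{simple} if each of its vertices has just one outgoing edge within the class. A path cannot return to a loop class after leaving it, and it uses each edge outside the loop classes at most once. In particular, every infinite path $\gamma$ is eventually in one loop class. We write $\gamma|n$ for its first $n$ edges.

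\begin{definition}\label{d:hyp}
Let $\cL$ be one of the loop classes $\cL_1,\dots,\cL_m$.
\begin{enumerate}
\item $\cL$ is \emph{irreducible} if there is a finite set $\cH$ of paths such that any paths $\eta,\eta'$ in $\cL$ can be joined by some $\kappa\in\cH$ with $N(\eta\kappa\eta')\asymp N(\eta)N(\eta')$.
\item $\cL$ is \emph{non-degenerate} if it is not simple, or if there are $x\in K$ and an infinite rooted path $\gamma$, eventually in $\cL$, with
\[
\dloc(\mu,x)=\lim_{n\to\infty}\frac{\log\mu(\pi(\gamma|n))}{\log W(\gamma|n)}.
\]
\item $\cG$ is \emph{decomposable} if, for rooted paths $\eta$ ending in a loop class,
\begin{equation}\label{e:decomp}
N(\eta)\asymp N(\lambda_1)\cdots N(\lambda_m),
\end{equation}
where $\lambda_i$ is the possibly empty subpath formed by the edges of $\eta$ in $\cL_i$.
\end{enumerate}
\end{definition}

If $\cG$ is decomposable, then \eqref{e:decomp} holds for all rooted paths. The upper bound is submultiplicativity. For the lower bound, extend $\eta$ by a path $\psi$ until it first reaches a loop class. Then $\psi$ has bounded length, the $\lambda_i$ are unchanged, and $N(\eta)\gtrsim N(\eta\psi)$.

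\subsection{Loop class spectra}
For a vertex $v$ of a loop class $\cL$ and $0<t<1$, let $\cF_v(t)$ be the set of paths $\lambda$ in $\cL$ which start at $v$ and satisfy $W(\lambda)\leq t<W(\lambda^-)$. This set is non-empty, none of its members is a prefix of another, and each member has $O(1+|\log t|)$ edges. Put
\[
A_v(t,q)=\sum_{\lambda\in\cF_v(t)}N(\lambda)^q.
\]

\begin{lemma}\label{l:limit}
For every $q\in\R$, the limit
\[
\tau_\cL(q)=\lim_{t\to0}\frac{\log A_v(t,q)}{\log t}
\]
exists, is finite, and is independent of the vertex $v$ of $\cL$.
\end{lemma}
\begin{proof}
Write $A(t)=A_v(t,q)$, and note that $|\log A(t)|\lesssim1+|\log t|$. Fix a connecting path for each ordered pair of vertices of $\cL$. In this proof, $\kappa$ denotes the appropriate one.

Suppose $q\leq0$, and let $\lambda_j\in\cF_v(t_j)$ for $j=1,2$. There is a constant $c\in(0,1)$ with $ct_1t_2<W(\lambda_1\kappa\lambda_2)\leq t_1t_2$. Appending boundedly many edges gives $\lambda\in\cF_v(ct_1t_2)$ with $N(\lambda)\lesssim N(\lambda_1)N(\lambda_2)$. As $\lambda$ determines $(\lambda_1,\lambda_2)$, we get $A(ct_1t_2)\gtrsim A(t_1)A(t_2)$.

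Suppose $q>0$, and take $c=w$. Split $\lambda\in\cF_v(ct_1t_2)$ as $\lambda_1\lambda'$ with $\lambda_1\in\cF_v(t_1)$. Then $w^2t_2<W(\lambda')<t_2$, so $\kappa\lambda'$ consists of some $\lambda_2\in\cF_v(t_2)$ followed by boundedly many edges. Again $N(\lambda)\lesssim N(\lambda_1)N(\lambda_2)$, by \eqref{e:norm}. Each pair $(\lambda_1,\lambda_2)$ arises boundedly often, so $A(ct_1t_2)\lesssim A(t_1)A(t_2)$.

In either case, Fekete's lemma applies to $u\mapsto C\pm\log A(2^{-u}/c)$, for a suitable sign and constant $C$, and gives the limit. Finally, if $\kappa$ leads from $v$ to $v'$, prefixing by $\kappa$ shows that $A_v(W(\kappa)t,q)\gtrsim A_{v'}(t,q)$. By symmetry, the limits for $v$ and $v'$ agree.
\end{proof}

We call $\tau_\cL$ the \emph{$L^q$-spectrum of $\cL$}. In \cite{R} it is defined by fixing a rooted path $\zeta$ to $v$ and summing $\mu(\pi(\zeta\lambda))^q$ over $\lambda\in\cF_v(t/W(\zeta))$. This gives the same function, because $\mu(\pi(\zeta\lambda))\asymp N(\lambda)$.

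\begin{lemma}\label{l:series}
If $s<\tau_\cL(q)$, then the following sum over all finite paths in $\cL$, including the empty path, converges:
\[
Z_\cL(q,s)=\sum_\lambda N(\lambda)^qW(\lambda)^{-s}.
\]
\end{lemma}
\begin{proof}
Let $\theta=\max_eW(e)<1$. Every non-empty path in $\cL$ belongs to some $\cF_v(\theta^k)$ with $k\geq1$, and then has weight comparable to $\theta^k$. The contribution of $\cF_v(\theta^k)$ is therefore $\theta^{k(\tau_\cL(q)-s+o(1))}$, which is summable in $k$.
\end{proof}

\section{Multifractal analysis of the self-similar measure}
\subsection{The upper bound for the multifractal spectrum}
A ball may be much heavier than the net interval of the same size containing its centre. However, this cannot happen at all small scales.

\begin{lemma}\label{l:subseq}
For each $x\in K$, there are $c>0$ and an infinite rooted path $\gamma$ such that the intervals $\Delta_n=\pi(\gamma|n)$ contain $x$, and
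\[
\mu(B(x,c|\Delta_n|))\leq2\mu(\Delta_n)\quad\text{for infinitely many }n.
\]
\end{lemma}
\begin{proof}
Suppose first that $x$ is not an endpoint of any net interval. It then lies in a unique net interval $\Delta_n$ of each level. The distances $d_n=\operatorname{dist}(x,\partial\Delta_n)$ are positive and tend to $0$, so $d_{n+1}<d_n$ infinitely often. For such $n$, an endpoint $y$ of $\Delta_{n+1}$ nearest to $x$ is interior to $\Delta_n$. Since $\cG$ has finitely many edges,
\[
|\Delta_n|\lesssim\operatorname{dist}(y,\partial\Delta_n)\leq d_{n+1}+d_n<2d_n.
\]
Thus $B(x,c|\Delta_n|)\subseteq\Delta_n$ for a constant $c>0$.

Now suppose that $x$ is an endpoint at level $n_0$, so it is interior to no net interval of level $n\geq n_0$. By symmetry, assume that $\mu(B(x,r))\leq2\mu([x,x+r])$ for arbitrarily small $r$. Then $K$ accumulates at $x$ from the right. Hence each level $n\geq n_0$ has a unique net interval $\Delta_n$ with left endpoint $x$, and these intervals are nested. For each small $r$ as above, choose $n$ with $|\Delta_{n+1}|<r\leq|\Delta_n|$. Then $\mu(B(x,w|\Delta_n|))\leq\mu(B(x,r))\leq2\mu(\Delta_n)$.
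\end{proof}

\begin{proposition}\label{p:upper}
For every $\alpha\in\R$, we have $f_\mu(\alpha)\leq\max_i\tau_{\cL_i}^*(\alpha)$.
\end{proposition}
\begin{proof}
For $x\in E_\mu(\alpha)$, take $\gamma$ from Lemma~\ref{l:subseq}. As $\Delta_n\subseteq B(x,|\Delta_n|)$, we have $\mu(\Delta_n)=|\Delta_n|^{\alpha+o(1)}$ along a subsequence. The path $\gamma$ consists of a finite rooted path $\zeta$ followed by a path in a loop class $\cL$. There are countably many pairs $(\zeta,\cL)$, so it suffices to fix one and show that the corresponding set $E$ of points $x$ has $\dim_HE\leq\tau_\cL^*(\alpha)$.

Let $q\in\R$ and $d>\alpha q-\tau_\cL(q)$, and choose $s<\tau_\cL(q)$ with $d>\alpha q-s$. Let $\Lambda$ be the set of paths $\lambda$ in $\cL$ which can follow $\zeta$ and satisfy $W(\lambda)^d\leq N(\lambda)^qW(\lambda)^{-s}$. Along the subsequence above, $\gamma|n=\zeta\lambda$ with $N(\lambda)=W(\lambda)^{\alpha+o(1)}$. So every $x\in E$ lies in $\pi(\zeta\lambda)$ for infinitely many $\lambda\in\Lambda$, while
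\[
\sum_{\lambda\in\Lambda}|\pi(\zeta\lambda)|^d\lesssim Z_\cL(q,s)<\infty.
\]
If $d\leq0$, then $\Lambda$ is finite and $E$ is empty. If $d>0$, the tails of this series show that $E$ has zero $d$-dimensional Hausdorff measure. In both cases $\dim_HE\leq d$. Take the infimum over $d$ and $q$.
\end{proof}

\subsection{Irreducibility and the lower bound}\label{ss:lower}
We first choose a random path at each scale.

\begin{lemma}\label{l:tilt}
Let $v$ be a vertex of a loop class $\cL$, and suppose $h=\tau_\cL^*(\alpha)>-\infty$. There are probability vectors $m_n$ on $\cF_v(2^{-n})$ with $|\log m_n(\lambda)|\lesssim n^{5/4}$ such that, if $\lambda_n$ has law $m_n$, then
\[
-\mathbb E\log N(\lambda_n)=\alpha n+o(n)\qquad\text{and}\qquad-\mathbb E\log m_n(\lambda_n)\geq hn-o(n).
\]
\end{lemma}
\begin{proof}
Consider the smooth functions
\[
P_n(q)=\alpha q+\tfrac1n\log A_v(2^{-n},q).
\]
They are uniformly Lipschitz, since $|\log N|\lesssim n$ on $\cF_v(2^{-n})$. They converge to $\alpha q-\tau_\cL(q)\geq h$ pointwise, and hence uniformly on compact sets. So we can let $Q_n\to\infty$ slowly enough that $1\leq Q_n\leq n^{1/4}$ and the minimum of $P_n$ on $[-Q_n,Q_n]$ is at least $h-o(1)$.

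Let $q_n$ attain this minimum. Either $P_n'(q_n)=0$, or $q_n=\pm Q_n$ and $P_n'(q_n)$ has the opposite sign. In both cases $-q_nP_n'(q_n)=Q_n|P_n'(q_n)|$. Put
\[
m_n(\lambda)=\frac{N(\lambda)^{q_n}}{A_v(2^{-n},q_n)}.
\]
Then $|\log m_n(\lambda)|\lesssim nQ_n\leq n^{5/4}$. Differentiating gives $P_n'(q_n)=\alpha+\frac1n\mathbb E\log N(\lambda_n)$, and therefore
\[
-\tfrac1n\mathbb E\log m_n(\lambda_n)=P_n(q_n)-q_nP_n'(q_n)\geq h-o(1)+Q_n|P_n'(q_n)|.
\]
This proves the second estimate. The left side is at most $\frac1n\log\#\cF_v(2^{-n})$, which is bounded. Since $Q_n\to\infty$, it follows that $P_n'(q_n)\to0$, which is the first estimate.
\end{proof}

\begin{proposition}\label{p:lower}
If $\cL$ is irreducible and not simple, then $f_\mu(\alpha)\geq\tau_\cL^*(\alpha)$ for every $\alpha\in\R$.
\end{proposition}
\begin{proof}
We may assume that $h=\tau_\cL^*(\alpha)>-\infty$. As $\cL$ is not simple, there are cycles $\xi_1,\xi_2$ at some vertex $v$ of $\cL$ with different first edges. The intervals $\pi(\xi_1\xi_1)$, $\pi(\xi_1\xi_2)$ and $\pi(\xi_2)$ have disjoint interiors. The one lying between the other two gives a cycle $\xi$ at $v$ with $\pi(\xi)\subset(0,1)$. Fix also a rooted path $\zeta$ ending at $v$.

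\emph{A random point.} Choose $\lambda_1,\lambda_2,\dots$ independently with the laws in Lemma~\ref{l:tilt}, and put $b_n=1+\dots+n$. Both $\log N(\lambda_n)$ and $\log m_n(\lambda_n)$ have variance $O(n^{5/2})$, while $b_n^2\asymp n^4$. By the strong law, almost surely
\begin{equation}\label{e:slln}
\prod_{k\leq n}N(\lambda_k)=2^{-(\alpha+o(1))b_n}\qquad\text{and}\qquad\prod_{k\leq n}m_k(\lambda_k)\leq2^{-(h-o(1))b_n}.
\end{equation}
Define paths in $\cL$ by
\[
\eta_0=\xi,\qquad\eta_n=\eta_{n-1}\kappa_n\xi\lambda_n,
\]
where $\kappa_n$ is the first member of $\cH$, in a fixed order, which joins $\eta_{n-1}$ to $\xi\lambda_n$ as in Definition~\ref{d:hyp}(i). Then $N(\eta_n)\asymp N(\eta_{n-1})N(\lambda_n)$ and $W(\eta_n)\asymp2^{-n}W(\eta_{n-1})$. So the nested intervals $\Delta_n=\pi(\zeta\eta_n)$ satisfy
\begin{equation}\label{e:sizes}
|\Delta_n|=2^{-b_n+O(n)}\qquad\text{and}\qquad\mu(\Delta_n)=2^{O(n)}\prod_{k\leq n}N(\lambda_k),
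\end{equation}
with non-random constants. They shrink to a point $X\in K$.

\emph{Its local dimension.} The finitely many intervals $\pi(\kappa\xi)$ with $\kappa\in\cH$ lie in $(0,1)$, and $X\in\pi(\zeta\eta_n\kappa_{n+1}\xi)$. Hence there is $c>0$ with $B(X,c|\Delta_n|)\subseteq\Delta_n$ for all $n$. Thus, if $|\Delta_{n+1}|\leq r<|\Delta_n|$,
\[
\mu(B(X,r))\geq\mu(\Delta_{n+1})\qquad\text{and}\qquad\mu(B(X,cr))\leq\mu(\Delta_n).
\]
Since $b_{n+1}/b_n\to1$, it follows from \eqref{e:slln} and \eqref{e:sizes} that $X\in E_\mu(\alpha)$ almost surely. In particular $f_\mu(\alpha)\geq0$, and we are done if $h\leq0$.

\emph{Its distribution.} Let $0<s<h$. By \eqref{e:slln}, there is $n_0$ such that the event
\[
U=\Bigl\{\prod_{k\leq n}m_k(\lambda_k)\leq2^{-sb_n}\text{ for all }n\geq n_0\Bigr\}
\]
has positive probability. The measure $\nu(E)=\mathbb P(U\cap\{X\in E\})$ then gives positive mass to $E_\mu(\alpha)$.

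Let $I$ be an interval with $2^{-b_{n+1}}<|I|\leq2^{-b_n}$, where $n\geq n_0$. If $X\in I$, then $\Delta_n$ meets $I$, has length at least $2^{-O(n)}|I|$, and has level $O(n^2)$. Net intervals of one level have disjoint interiors, so this leaves at most $2^{O(n)}$ possibilities for $\eta_n$. Given $\eta_n$ and $(\kappa_1,\dots,\kappa_n)\in\cH^n$, we can read off $\lambda_1,\dots,\lambda_n$ in turn, because no member of $\cF_v(2^{-k})$ is a prefix of another. So at most $2^{O(n)}$ tuples $(\lambda_1,\dots,\lambda_n)$ are compatible with $X\in I$. Each tuple compatible with $U$ has probability at most $2^{-sb_n}$. Therefore
\[
\nu(I)\leq2^{-sb_n+O(n)}\leq|I|^{s-o(1)}
\]
uniformly as $|I|\to0$. The mass distribution principle gives $f_\mu(\alpha)\geq s$. Let $s\uparrow h$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}(i)]
By Propositions~\ref{p:upper} and~\ref{p:lower}, it remains to show $f_\mu\geq\tau_\cL^*$ when $\cL$ is simple. In this case each $\cF_v(t)$ is a single path, so $\tau_\cL(q)=\beta q$ with $\beta=\tau_\cL(1)$. Thus $\tau_\cL^*$ is $0$ at $\beta$ and $-\infty$ elsewhere. By Lemmas~\ref{l:measure} and~\ref{l:limit}, the limit in Definition~\ref{d:hyp}(ii) equals $\beta$. Non-degeneracy therefore says that $E_\mu(\beta)\neq\emptyset$, that is, $f_\mu(\beta)\geq0$.
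\end{proof}

\subsection{Decomposability and the $L^q$-spectrum}
\begin{proof}[Proof of Theorem~\ref{t:main}(ii)]
Fix $q\in\R$, and let $\cL$ be a loop class for which $\tau_\cL(q)$ is least. Fix a rooted path $\zeta$ to a vertex $v$ of $\cL$. Keeping only the paths $\zeta\lambda$ with $\lambda$ in $\cL$ gives, as $t\to0$,
\[
\sum_{\eta\in\cF(t)}N(\eta)^q\gtrsim A_v(t/W(\zeta),q)=t^{\tau_\cL(q)+o(1)}.
\]

Conversely, let $s<\tau_\cL(q)$. A rooted path $\eta$ consists of its subpaths $\lambda_1,\dots,\lambda_m$ in the loop classes and boundedly many other edges. So $W(\eta)\asymp\prod_iW(\lambda_i)$, and each tuple $(\lambda_1,\dots,\lambda_m)$ comes from boundedly many $\eta$. By \eqref{e:decomp} and Lemma~\ref{l:series},
\[
t^{-s}\sum_{\eta\in\cF(t)}N(\eta)^q\lesssim\sum_{\eta\text{ rooted}}N(\eta)^qW(\eta)^{-s}\lesssim\prod_{i=1}^mZ_{\cL_i}(q,s)<\infty.
\]
Hence $\sum_{\eta\in\cF(t)}N(\eta)^q=t^{\tau_\cL(q)+o(1)}$. By Lemma~\ref{l:packing}, $\log M_q(t)/\log t$ converges to $\tau_\cL(q)$.
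\end{proof}

\end{document}
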